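# Sharp coupling thresholds for wave-driven phase patterns in FitzHugh-Nagumo media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an oscillatory FitzHugh-Nagumo medium, representing a cell cortex, that is crossed by an inhibitory cytoplasmic wave. Simulations have revealed three regimes in this system. We determine their boundaries rigorously in the relaxation limit, with diffusion retained. Phase patterning gives way to counter-propagating trigger fronts at an explicit coupling below the Hopf value. These fronts prevent phase slips until the coupling exceeds a second explicit value and the pulse outlasts a critical duration. Beyond this boundary there is one net slip per wavelength, and the phase locks to the driving wave. Below the second threshold, we also exclude the creation of spirals on a two-dimensional cortex over any fixed number of periods.

## I. Introduction

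The FitzHugh-Nagumo (FHN) equations [1,2],

$$u_t=f(u)-v,\qquad v_t=\varepsilon(u-bv+a),\qquad f(u)=u-u^3,$$

couple a fast activator to a slow inhibitor. They were designed for nerve cells, but they also capture features of cell division. Waves of Cdk1 activity cross the cytoplasm of large eggs [3], and Cdk1 modulates the Rho-actin activator-inhibitor system of the cortex [4].

Cebrián-Lacasa, Leda, Goryachev and Gelens [5] modeled this situation by an oscillatory FHN ring driven by a traveling pulse. With increasing coupling, their simulations showed phase patterning, then slow traveling pulses coexisting with phase waves, and finally phase waves tied to the driver. They placed the first boundary at the Hopf bifurcation. They found the second numerically, noting that type II excitability has no sharp threshold. They also suggested that the first two regimes might produce spirals on a two-dimensional cortex.

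Here we show that both boundaries are sharp in the extended system as $\varepsilon\to0$, and we compute them. The first depends on diffusion and on the speed of the driver. The second is topological and depends on the duration of the pulse. In the same limit, a single wave acting on a synchronized cortex creates no spirals below the second threshold. All results are analytical.

Section II introduces the model, and Section III states the results. Sections IV and V derive the two boundaries, and Section VI examines their dependence on diffusion. Section VII relates them to earlier work, and Section VIII concludes. The estimates for the partial differential equations are proved in the appendices.

## II. Model system

**External FHN system.** The cortex $M$ is a ring or a smooth closed surface, with distance $d$. We multiply both the space and the time of Ref. [5] by $\varepsilon$, which leaves speeds unchanged:

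$$\varepsilon u_t=\varepsilon^2D\Delta u+f(u)-v,\qquad v_t=\varepsilon D\Delta v+u-bv+A(x,t).\tag{1}$$

Here $D>0$ and $0\le b<1$. The solution is denoted by $(u^\varepsilon,v^\varepsilon)$, and all other parameters are fixed as $\varepsilon\to0$.

**Free oscillation.** The cubic nullcline has folds at $v=\pm v_f$, where $v_f=2/(3\sqrt3)$. Its lower, middle and upper branches are $u=h_-(v)$, $h_0(v)$ and $h_+(v)$. The Hopf value of $a$ tends to $a_H=1/\sqrt3-bv_f$, and we take $0\le a<a_H$. Define

$$G_\pm(v)=h_\pm(v)-bv+a,\qquad c_H=a_H-a.$$

Both functions $G_\pm$ are decreasing. On $[-v_f,v_f]$ they satisfy $G_-\le G_-(-v_f)=-c_H$ and $G_+\ge a_H+a$.

In the limit, a free node follows $V_t=G_\pm(V)$ and changes branch at the folds, with period $T$. Initially all nodes are at the same point $(h_-(v_0),v_0)$, with $|v_0|<v_f$. The free switching times are $t_1<t_2<\cdots$, and odd indices correspond to firing.

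**Driving pulse.** The cytoplasm enters through

$$A=a+c\,p(s),\qquad s=t-\tau(x),\qquad c>0.$$

The profile $p$ vanishes outside $[0,w]$. On $[0,w]$ it is positive and Lipschitz, with maximum $1$. We call $0\le s\le w$ the *driven strip*.

The arrival time $\tau>0$ has Lipschitz constant at most $1/\nu$. This includes a wave of speed $\nu$ emitted by an off-center pacemaker. We assume that one of the following holds:

- **(H1)** $c<c_H$.
- **(H2)** $c\min_{[0,w]}p>c_H$, and no free firing time is a local maximum value of $\tau$.

**Front speed.** At frozen $v=-r$, the upper branch invades the lower one with the classical speed [6]

$$C(r)=3\sqrt{D/2}\;h_0(r),\qquad C_*=C(v_f)=\sqrt{3D/2}.$$

The function $C$ is odd and increasing. We assume $\nu>C_*$, which holds for the standard parameters of Ref. [5].

**Phase.** We use $\theta=\arg(u+iv)$ and call a zero of $(u,v)$ a *phase slip*. On a surface, such zeros mark spiral tips, where a wave front ($u=0$, $v<0$) meets a wave back ($u=0$, $v>0$).

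## III. Three dynamical regimes and their boundaries

The two thresholds are

$$\boxed{\;c_1=\frac{\nu}{\nu+\sqrt{3D/2}}\;c_H,\qquad c_2=1-a.\;}\tag{2}$$

They satisfy $c_1<c_H<c_2$.

**Theorem 1.** *Let $c<c_2$, and fix $t_*>0$. On the ring or on any closed surface, $(u^\varepsilon)^2+(v^\varepsilon)^2$ has a positive lower bound on $M\times[0,t_*]$, uniformly for small $\varepsilon$. Hence $\theta$ has a continuous real-valued branch, and no phase slip, spiral tip or net winding is created.*

For the full classification we use the linear system of Ref. [5]. This is a segment $[0,L]$ with no-flux ends, driven by a square pulse:

$$p=1\text{ on }[0,w],\qquad \tau=\tau_0+x/\nu.$$

Even reflection turns the segment into a ring. Define $x_k=\nu(t_k-\tau_0)$, so that $x_{k+2}-x_k=\lambda=\nu T$. We assume that $c\ne c_H$ and that no $x_k$ equals $0$ or $L$.

For $c\ge c_2$, define $y(\xi)$, $Y(s,\xi)$ and $\xi(s)$ successively by

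$$y'=-G_-(y),\quad y(0)=-v_f;\qquad Y_s=G_-(Y)+c,\quad Y(0,\xi)=y(\xi);$$

$$\frac{d\xi}{ds}=\frac{C(-Y(s,\xi))}{\nu+C(-Y(s,\xi))},\qquad \xi(0)=0.\tag{3}$$

The right side of (3) is nonincreasing in $\xi$, so the solution is unique. The *critical duration* $w_c$ is the first $s$ at which $Y(s,\xi(s))=0$. For $c\le c_2$ we set $w_c=\infty$. Section VI shows that $w_c$ is finite for $c>c_2$ and bounds it explicitly.

A *trigger front* is a change of branch that occurs before the fold is reached.

**Theorem 2.** *As $\varepsilon\to0$, the linear system has the following regimes.*

**Weak coupling ($c\le c_1$).** *In the driven strip, the solution converges to that of uncoupled relaxation oscillators, and there are no trigger fronts. On any fixed time interval there are no phase slips for small $\varepsilon$.*

**Intermediate coupling ($c>c_1$ and $w<w_c$).** *In every limit, each firing point $(x_k,t_k)$ with $0<x_k<L$ launches a trigger front against the driving wave, with initial speed $C_*$. If $c>c_H$, this front crosses the whole strip unless it first reaches $x=0$. On any fixed time interval there are no phase slips for small $\varepsilon$.*

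**Strong coupling ($c>c_2$ and $w>w_c$).** *Let $k\ge3$ be odd, with $[x_{k-1},x_{k+1}]\subset(0,L)$. The front launched at $x_k$ stalls at $s=w_c$, $x=x_k-\nu\xi(w_c)$. For small $\varepsilon$, the phase winds exactly once around the cell*

$$x_{k-1}\le x\le x_{k+1},\qquad 0\le s\le w,$$

*and all slips in the cell converge to the stall point. On the trailing edge $s=w$ of the cell, $\theta$ never equals $-\pi/2$ modulo $2\pi$.*

Along the leading edge, the phase advances by $2\pi$ per wavelength. The first two regimes pass this winding on to the wake. In the third, the exit phases lie in a single interval of length $2\pi$, however many cells are crossed. The oscillations therefore restart in step with the driver, which is type 0 resetting in Winfree's terminology [7].

Both theorems rest on a description of the limit. Fix a sequence $\varepsilon\to0$. We call a point with $t>0$ *regular* if $v^\varepsilon$ converges uniformly near it to a function $V$, and it is of one of three kinds:

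- A *lower point*: nearby, $V>-v_f$ and $u^\varepsilon\to h_-(V)$ uniformly.
- An *upper point*: nearby, $V<v_f$ and $u^\varepsilon\to h_+(V)$ uniformly.
- A *switching point*: it lies on a Lipschitz graph $t=\gamma(x)$ across which lower points change to upper points with $V<0$ (an up-switch), or upper points change to lower points with $V>0$ (a down-switch).

Regular points form an open set, and slips cannot accumulate at them. Between switches,

$$V_t=h_\pm(V)-bV+A.\tag{4}$$

**Proposition.** *Every sequence $\varepsilon\to0$ has a subsequence with the following properties. Let $s_0\le\infty$ be maximal such that all points with $t>0$ and $s<s_0$ are regular.*

**(P1)** *Near a switching point with $|V|=r$, the graph $\gamma$ has Lipschitz constant at most $1/\kappa$, for every $0<\kappa<C(r)$.*

**(P2)** *If $r<v_f$ at $(x,\gamma(x))$ and $\kappa>C(r)$, there are points $x'\ne x$ arbitrarily close to $x$ with $\gamma(x')\le\gamma(x)-d(x,x')/\kappa$.*

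**(P3)** *If $s_0<\infty$, then $c\ge c_2$, and $|V|$ takes arbitrarily small values at up-switches in the driven strip with $s<s_0$.*

The proof is in Appendix B. Theorem 1 follows from (P3) and compactness, because every sequence has a subsequence that is regular at all times.

We write $\gamma_k(x)$ for the $k$-th switching time of node $x$. Since $C_*<\nu$, (P1) and (P2) have two consequences that we use repeatedly:

- **(a)** $\gamma_k-\tau$ can have a local minimum only where the switch occurs at a fold.
- **(b)** On a trigger front, $|\nabla\gamma_k|=1/C(|V|)$ almost everywhere.

## IV. Phase patterning at weak coupling

Let $\gamma_k^0$ be the switching times of uncoupled nodes, which obey (4) and switch only at folds.

**Lemma 1.** *Let $s_1\le s_0$ be finite. If every function $\min(\gamma_k^0,\tau+s_1)$ has Lipschitz constant at most $1/C_*$, then the limit equals the uncoupled solution for $s<s_1$.*

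*Proof.* Suppose that the first $k-1$ switches agree. A node cannot switch later than its fold time, so the continuous function

$$\min(\gamma_k^0,\tau+s_1)-\min(\gamma_k,\tau+s_1)$$

is nonnegative. At a positive maximum, the switch would precede the fold. Then (P2), with $\kappa<C_*$, would give a nearby point with a larger value. The function therefore vanishes. ∎

In particular, the regular region ahead of the wave remains synchronized.

Now consider the linear system with $c<c_H$. Let $\rho(t)=G_\pm/(G_\pm+c)$, evaluated along the free cycle. A driven node needs a time $\rho\,dt$ to cover the arc that a free node covers in $dt$. For a switch inside the strip, this gives

$$\gamma_k^0=\tau+\int_\tau^{t_k}\rho\,dt,\qquad \nu\,\frac{d\gamma_k^0}{dx}=1-\rho(\tau).\tag{5}$$

The function $\rho$ is positive. Its supremum $\rho_{\max}=c_H/(c_H-c)$ is approached just before firing. The slopes in (5) are thus at most $1/C_*$ in magnitude whenever

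$$\frac{c}{c_H-c}\le\frac{\nu}{C_*},$$

which is the condition $c\le c_1$. Lemma 1 and Theorem 1 prove the first part of Theorem 2.

The same argument describes the wake. Define $e(\tau)$ by $\int_\tau^{e}\rho\,dt=w$. After the pulse,

$$\gamma_k^0=t_k+w+\tau-e(\tau),\qquad \nu\,\frac{d\gamma_k^0}{dx}=1-\frac{\rho(\tau)}{\rho(e)}.$$

Under the stronger condition $\rho_{\max}/\inf\rho\le1+\nu/C_*$, Lemma 1 applies at all times. Since $e(\tau+T)=e(\tau)+T$, the limiting pattern is then exactly periodic with period $\lambda=\nu T$, the wavelength reported in Ref. [5].

## V. Trigger fronts and phase slips at larger coupling

### A. Fronts launched at the leading edge

Let $k$ be odd with $0<x_k<L$, and set $s_k=\gamma_k-\tau$. Synchrony ahead of the wave gives $s_k(x_k)=0$ and $s_k\ge0$ for $x<x_k$. A zero with $x<x_k$ would be a local minimum away from a fold, so (a) gives $s_k>0$ there.

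Suppose first that $c_1<c<c_H$. As $x\uparrow x_k$, Eq. (5) and (P1) give

$$\frac{\gamma_k^0(x)-t_k}{x_k-x}\to\frac{c}{\nu(c_H-c)}>\frac1{C_*},\qquad \limsup\frac{\gamma_k(x)-t_k}{x_k-x}\le\frac1{C_*}.$$

The nodes just to the left of $x_k$ therefore switch before reaching the fold. By (a), $s_k$ has no local minimum among these nodes, so it is strictly decreasing near $x_k$. Since $1/C>1/\nu$, (b) forces

$$\gamma_k'=-1/C(|V|).\tag{6}$$

This is a front that moves against the driver with initial speed $C_*$.

Suppose next that $c>c_H$. At the lower fold, the driven flow has $V_t=c-c_H>0$, so no node reaches that fold while $0<s\le w$. By (a), the only local minimum of $s_k$ on the part of $[0,x_k]$ that switches in the strip is $x_k$. This also applies at $x=0$, by reflection.

Hence, within the regular region, the $k$-th switch in the strip is a single curve that starts at $x_k$ and obeys (6). It continues until it leaves the strip or reaches $x=0$. There are no other up-switches in the strip, since each would need a minimum of $s$ at a fold.

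### B. Transmission through the driving pulse

For $c<c_2$, (P3) gives $s_0=\infty$, and the second part of Theorem 2 follows.

Let $c\ge c_2$. Since $G_\pm(0)+c\ge0$, the value of $V$ cannot change from positive to negative in the strip. A node on the front has $V<0$, so it has made no down-switch there. It therefore entered on the lower branch, a time $\xi=(x_k-x)/\nu$ before it would have fired. Until the front arrives, it has $V=Y(s,\xi)$.

Equation (6) now becomes $ds/d\xi=1+\nu/C(-Y)$, which is Eq. (3). Consequently, $|V|$ stays away from zero on these fronts for $s$ in any compact subset of $[0,w_c)$. At $c=c_2$ this follows from the divergence of the lower bound (7) below.

If $w<w_c$, then (P3) gives $s_0=\infty$, which completes the second part. If $w>w_c$, it gives $s_0\ge w_c$.

### C. Block and phase slips

Let $w>w_c$ and $x^*=x_k-\nu\xi(w_c)$. We cannot assume regularity beyond the stall. Instead we use the one-sided bounds (A2) of Appendix A. They state that $v^\varepsilon$ stays asymptotically between the lower-branch and upper-branch solutions of (4).

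Since $G_-(0)+c>0$, a node that has $V>0$ at a regular point of the strip keeps $v^\varepsilon$ positive, uniformly in $\varepsilon$, until it exits. We claim that every point of the cell with $s\ge w_c$, other than the stall point, either is an upper point or has $v^\varepsilon$ bounded below by a positive constant nearby.

For $x\le x^*$, the lower bound is $Y(s,\xi)$ with $\xi\ge\xi(w_c)$. It is positive for $s\ge w_c$, except at the stall point. Nodes that enter with $V>0$ also satisfy the claim.

Every remaining node $\hat x>x^*$ makes its $k$-th switch in the regular region. Let $V_+$ be the upper-branch solution of (4) that starts from this switch. Near $\hat x$, it is Lipschitz in $x$ with some constant $K$, and $\partial_tV_+\ge\beta=a_H+a$.

Choose a small $\kappa<\beta/K$, and then $r>0$ with $C(2r)<\kappa$. Define $\hat t$ by $V_+(\hat x,\hat t)=r$, and consider the cone

$$|x-\hat x|\le\kappa(\hat t-t),$$

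with its base just after $\gamma_k(\hat x)$. For small $\kappa$, the base consists of upper points. On the cone $V_+\le r$, so $v^\varepsilon\le2r$ for small $\varepsilon$.

By the mirror image of Lemma 4, the interior of the cone consists of upper points. Node $\hat x$ thus stays on the upper branch until $V>0$, which proves the claim.

Slips in the cell can therefore accumulate only at the stall point. To find the winding number, we count the signed crossings of the half-line $\{u=0,\ v\le0\}$ along the boundary of the cell:

- The trailing edge has none, by the claim.
- The two sides have none, because the nodes $x_{k\pm1}$ enter with $V=v_f$.
- The leading edge follows one free cycle and has one net crossing, near $x_k$.

The winding number is $\pm1$, and Theorem 2 is proved. ∎

## VI. Role of the diffusion strength

Diffusion affects the boundaries only through $D/\nu^2$. For $c_1$, this is explicit in Eq. (2).

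To estimate $w_c$, note that $y\le Y\le0$ on the front. Since $G_-$ is decreasing,

$$0\le Y_\xi=-G_-(y)\,\frac{G_-(Y)+c}{G_-(y)+c}\le c_2 .$$

Differentiating $Y(s,\xi(s))$ and using $0\le\xi'\le C(-Y)/\nu$ gives

$$\int_0^{v_f}\frac{dr}{G_-(-r)+c+c_2C(r)/\nu}\;\le\;w_c\;\le\;\int_0^{v_f}\frac{dr}{G_-(-r)+c}.\tag{7}$$

Both denominators equal $c-c_2+O(r)$, with a positive linear term. Thus $w_c$ diverges logarithmically as $c\downarrow c_2$. For strong coupling, $w_c\sim v_f/c$.

The two bounds merge as $D/\nu^2\to0$. For $b=0$ and $\alpha=a+c>1$, the substitution $-r=f(u)$ evaluates their common limit:

$$w_c\to(3\alpha^2-1)\ln\frac{\alpha-1/\sqrt3}{\alpha-1}-(3-\sqrt3)\,\alpha-1.\tag{8}$$

The threshold $c_2$ is independent of $D$, although it relies on $D>0$. Uncoupled nodes that relax to a common rest state during a long pulse show type 0 resetting [7]. That argument would place the transition near $c_H$. With any fixed $D>0$, however, trigger fronts carry the phase winding through the pulse for the whole range $c_H<c<c_2$, once $\varepsilon$ is small enough.

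## VII. Discussion

Theorem 2 gives precise meanings to the three regimes seen in Ref. [5]. The first boundary marks the onset of diffusive triggering, which begins while the driven nodes are still oscillatory. The second marks the loss of phase winding, which is sharp even though the excitation threshold of a single node is not. For any $c>c_2$, shortening the pulse restores the intermediate regime.

Theorem 1 restricts the suggested route to cortical spirals. Under (H1), its proof does not use synchrony ahead of the wave. It therefore also covers a Lipschitz heterogeneity $a(x)\ge0$ with $a(x)+c<a_H$.

Several ingredients are classical. The front speed, its reversal at $v=0$, and the distinction between trigger and phase waves belong to the formal theory reviewed by Tyson and Keener [6]. That theory already identifies $a+c=1$ as the limit for propagation into a resting medium. The winding classification of resetting is due to Winfree [7]. Sacré and Franci [8] derived singular phase response curves for single FHN oscillators, of which Eq. (5) is an analog.

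Among rigorous results, Chen [9] and Soravia and Souganidis [10] justified interface limits for FHN-type systems. Chen and Gao [11] studied the well-posedness of a limiting free boundary problem that includes nucleation at the folds. Carter and Scheel [12] constructed unforced wave trains on both sides of the transition from trigger to phase waves. Avery, Carter, de Rijk and Scheel [13] recently proved the spectral stability of the phase waves. To our knowledge, these works do not contain the forced thresholds, the critical duration, or the exclusion and counting of slips obtained here.

Our method borrows the use of open sets of convergence from Barles and Souganidis [14], and the rescaling to entire solutions from Alfaro and Matano [15]. The phase-plane barriers follow Aronson and Weinberger [16].

The results are asymptotic and give no error bound at the value $\varepsilon=0.019$ used in Ref. [5]. They concern one driving pulse and a fixed number of periods, so they do not exclude spirals at much later times or under repeated driving. The borderline cases $c=c_H$ and $w=w_c$ are not treated, nor are pulse plateaus that cross the Hopf value. In the strong regime, we follow the solution only up to the trailing edge.

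## VIII. Conclusions

In the relaxation limit, a wave-driven FHN cortex has sharp regime boundaries, given by Eqs. (2) and (3). Trigger fronts appear below the Hopf value, and they preserve the phase winding for as long as they cross the driving pulse. When they stall, one turn of phase is lost per wavelength and the cortex locks to the driver. Finite-$\varepsilon$ corrections and repeated driving remain open.

## Appendix A: Local estimates

On bounded time intervals, the maximum principle gives $\sup|u^\varepsilon|\le2+\sup|v^\varepsilon|$. Gronwall's inequality then bounds both fields uniformly in $\varepsilon$. Let $B$ bound $|u^\varepsilon-bv^\varepsilon+A|$ and the right sides of (4).

Each statement about the $u$ equation has a mirror image under $(u,v)\mapsto(-u,-v)$. On a surface, all balls are small enough that the distance from the center satisfies $\Delta d\le2/d$.

### 1. Rescaled limits

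Magnify space and time by $1/\varepsilon$ around points that converge to a point with $t>0$. Parabolic estimates give subsequential limits $(\bar u,\bar v)$, which we call *blow-ups*.

The function $\bar v$ is a bounded entire solution of the heat equation, so it is constant. The function $\bar u$ is a bounded entire solution of

$$\bar u_t=D\Delta\bar u+f(\bar u)-\bar v\quad\text{on }\mathbb R^n\times\mathbb R,\qquad n\le2.$$

Comparison with spatially constant solutions started in the distant past shows:

- **(B1)** $\bar u$ lies between the smallest and largest roots of $f=\bar v$.
- **(B2)** If $\sup\bar u<-1/\sqrt3$, then $\bar u\equiv h_-(\bar v)$.

Extend $h_\pm$ by constants beyond their folds. Then (B1) gives, locally uniformly for $t>0$,

$$h_-(v^\varepsilon)-o(1)\le u^\varepsilon\le h_+(v^\varepsilon)+o(1).\tag{A1}$$

We also use the hair-trigger theorem [16]. Let $g$ be $C^1$, with $g(0)=g(z_1)=0$, $g>0$ on $(0,z_1)$, and $\liminf_{z\downarrow0}z^{-1-2/n}g(z)>0$. Then every nonzero solution of $z_t=D\Delta z+g(z)$ on $\mathbb R^n$ with values in $[0,z_1]$ tends to $z_1$ locally uniformly.

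At $\bar v=-v_f$, the variable $z=\bar u+1/\sqrt3$ has $g=z^2(\sqrt3-z)$. The theorem applies because $n\le2$, and it gives:

- **(B3)** If $\bar v=-v_f$ and $\sup\bar u<h_+(-v_f)$, then $\bar u\equiv-1/\sqrt3$.

### 2. The slow variable

**Lemma 2.** *Let $F(v,x,t)$ be locally bounded, nonincreasing in $v$, and continuous off finitely many Lipschitz graphs $t=\gamma(x)$. Suppose that $v^\varepsilon$ converges uniformly on a ball at some time. Suppose that afterwards, locally uniformly off the graphs,*

$$u^\varepsilon-bv^\varepsilon+A\ge F(v^\varepsilon,x,t)-o(1).$$

*If $V_t=F(V,x,t)$ with the limiting data, then $v^\varepsilon\ge V-o(1)$ locally uniformly over the ball. The same holds with both inequalities reversed.*

*Proof.* Monotonicity of $F$ makes $V$ unique and continuous. Mollify $V$ in $x$ on a scale $\delta$ to obtain $V^\delta$. By monotonicity again, $z=(V^\delta-v^\varepsilon)_+$ satisfies $z_t-\varepsilon D\Delta z\le E$ with $E$ bounded. Taking first $\delta$ and then $\varepsilon$ small makes the initial value of $z$ arbitrarily small. It also makes $E$ arbitrarily small outside thin neighborhoods of the graphs and of the initial time.

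The heat kernel has width $O(\sqrt\varepsilon)$. In Duhamel's formula, the lateral boundary therefore contributes $o(1)$ at interior points, and the thin neighborhoods contribute in proportion to their duration. Hence $z$ is arbitrarily small. ∎

Combining Lemma 2 with (A1), we obtain

$$V_--o(1)\le v^\varepsilon\le V_++o(1),\tag{A2}$$

where $V_\pm$ solve (4) on a fixed branch, starting from any ball of regular points.

### 3. Barriers

**Lemma 3.** *Let $|r|<v_f$, and let $\kappa$ and $m>0$ satisfy one of these conditions:*

*(i) $\kappa>C(r)$, with $m$ arbitrary.*

*(ii) $m<h_+(-r_0)$ for a given $r_0\in(0,v_f]$, and $(\kappa,r)$ is sufficiently close to $(C(r_0),r_0)$.*

*Then there are $\ell\in(h_-(-r),-1/\sqrt3)$ and $\Lambda>0$ with the following property. Consider concentric balls of radius $R(t)\ge2\varepsilon\Lambda$, with $R'=-\kappa$. Suppose that $v^\varepsilon\ge-r$ and $u^\varepsilon\le m$ on these balls, and that $u^\varepsilon\le\ell$ on the initial ball. Then $u^\varepsilon\le\ell$ wherever $d\le R(t)-\varepsilon\Lambda$.*

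Case (ii) allows speeds slightly below the front speed. This is what will keep the transition layers thin.

*Proof.* Put $g=f+r$, with roots $u_1<u_2<u_3$. Take $\kappa'<\kappa$ satisfying the same condition. For a decreasing solution of $D\varphi''+\kappa'\varphi'+g(\varphi)=0$, the slope $P(\varphi)=-\varphi'$ obeys

$$DP'=\kappa'-g/P.$$

At $\kappa'=C(r)$, the stable manifold of $(u_1,0)$ is $P_0=(\varphi-u_1)(u_3-\varphi)/\sqrt{2D}$.

In case (i), the stable manifold starts above $P_0$, and

$$D(P-P_0)'=\kappa'-C(r)+g\,\frac{P-P_0}{PP_0}.$$

The difference $P-P_0$ therefore stays positive, and it increases on $(u_2,u_3)$. Beyond $u_3$ we have $g<0$, so $P$ cannot vanish. The manifold thus reaches every level $m$.

In case (ii), it reaches $m$ by continuity from $P_0$. This remains true for $r_0=v_f$. Indeed, the stable eigenvalue is at most $-\kappa'/D$, so the strong stable manifold depends continuously on $(\kappa',u_1)$ up to the fold.

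Now fix $\ell$ slightly above the saddle value $u_1$. The backward orbit through $(\ell,0)$ follows the stable manifold. It gives a decreasing profile with

$$\varphi(-\Lambda_0)=m,\qquad \varphi(0)=\ell,\qquad \varphi'(0)=0.$$

Extend it by $\ell$ to positive arguments, and set $W=\varphi\big((R(t)-d)/\varepsilon-\Lambda_0\big)$. Where $W$ is not constant,

$$\varepsilon W_t-\varepsilon^2D\Delta W-f(W)+v^\varepsilon=(\kappa-\kappa'-\varepsilon D\Delta d)\,|\varphi'|+v^\varepsilon+r.$$

This is nonnegative for $\Lambda=\max\{\Lambda_0,\,2D/(\kappa-\kappa')\}$, since $d\ge\varepsilon\Lambda$ there. Where $W=\ell$, the left side is at least $-g(\ell)>0$. The comparison principle gives $u^\varepsilon\le W$. ∎

A *backward cone* of speed $\kappa$ is a set $d(x,\hat x)\le\kappa(\hat t-t)$, cut off by a base at an earlier time and possibly truncated at the top. Forward cones are defined analogously.

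**Lemma 4.** *Suppose that the base of a backward cone consists of lower points. Suppose that $v^\varepsilon\ge-r$ and $u^\varepsilon\le m$ on the cone for small $\varepsilon$, with $(\kappa,r,m)$ as in Lemma 3. Then its interior consists of lower points.*

*Proof.* On the base, $u^\varepsilon\to h_-(V)\le h_-(-r)<\ell$. Lemma 3 and (B2) give $u^\varepsilon-h_-(v^\varepsilon)\to0$ in the interior. Lemma 2 then gives the convergence of $v^\varepsilon$. ∎

### 4. Ignition

Pass once to a subsequence along which the sets $\{u^\varepsilon\ge m\}$ and $\{u^\varepsilon\le m\}$ converge in the Kuratowski sense, for every rational $m$. This is the subsequence in the Proposition.

Let $I_m$ be the closed limit of $\{u^\varepsilon\ge m\}$. Each point of $I_m$ is a limit of points where $u^\varepsilon\ge m$. On a compact set disjoint from $I_m$, we have $u^\varepsilon<m$ for small $\varepsilon$.

**Lemma 5.** *For $r_0\in(0,v_f]$, there is a rational $m\in(0,h_+(-r_0))$ such that the following holds for all small $\eta>0$ and all $0<\kappa<C(r_0-\eta)$. The open forward cone of speed $\kappa$ from a point of $I_m$ consists of upper points, as long as the closed cone stays in an open region where $|v^\varepsilon+r_0|\le\eta$.*

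*Proof.* Consider a sequence of blow-ups with $\bar v\to-r_0$ and $\bar u(0,0)\to h_+(-r_0)$. By (B1) and the strong maximum principle, $\bar u(\cdot,0)\to h_+(-r_0)$ locally uniformly.

We can therefore choose $m$ and $\eta$ so that every blow-up with $|\bar v+r_0|\le\eta$ and $\bar u(0,0)\ge m$ is close to $h_+(-r_0)$ on a large ball at time zero. Apply the mirror image of Lemma 3(i) to this blow-up, using $\bar v\le-r_0/2$ and balls that expand at speed $C(r_0/2)/2$. Together with the mirror image of (B2), this shows that $\bar u\to h_+(\bar v)$ locally uniformly as $t\to\infty$.

Now start at a point of $I_m$. Along any subsequence on which the corresponding blow-up exists, $u^\varepsilon$ is close to $h_+(\bar v)$ after a time $O(\varepsilon)$, on a ball whose radius is any prescribed multiple of $\varepsilon$. Apply the mirror image of Lemma 3(i) again, with $v^\varepsilon\le-(r_0-\eta)$ and expansion speed $\kappa$. The mirror image of (B2) gives $u^\varepsilon-h_+(v^\varepsilon)\to0$ inside the cone.

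It remains to obtain convergence of $v^\varepsilon$ itself. We use the lemma only where that convergence is already known, or is supplied by Lemma 2 at the end of Step 3 below. Until then, "upper" refers only to the convergence just proved. ∎

For small $\eta$ we also have $h_+(-r_0+\eta)>m$. Upper points in such a region, and their limits, then belong to $I_m$.

## Appendix B: Proof of the Proposition

For small $t$, comparison with a constant keeps $u^\varepsilon$ uniformly below $-1/\sqrt3$. By (B2) and Lemma 2, all points at small positive times are lower points. Hence $s_0>-\max\tau$.

**Step 1: Speeds.** We treat up-switches, since down-switches are their mirror images. An up-switch is a limit of upper points, so it lies in $I_m$. Lemma 5 gives (P1).

For (P2), consider a backward cone of speed $\kappa>C(r)$ and small depth $\delta$, with its vertex at the switching point. If its base consisted of lower points, Lemma 4 applied to a slightly larger cone would make the vertex a lower point. Hence some $x'$ with $d(x,x')\le\kappa\delta$ satisfies $\gamma(x')\le\gamma(x)-\delta$.

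This proves (P2). Consequence (a) and Lemma 1, which use nothing further, are now available.

**Step 2: Bounds in the regular region.** Suppose that $s_0<\infty$ and that the conclusion of (P3) fails. Then either $c<c_2$, or $|V|$ has a positive lower bound on the up-switches in the strip. We show that $|V|$ has a positive lower bound on all switches with $s<s_0$, and that $V$ is uniformly Lipschitz there.

First, only finitely many indices $k$ occur. By (a), $\gamma_k-\tau$ attains its minimum at a fold. At the preceding switch of that node, $V$ had the opposite sign. Therefore

$$\min(\gamma_k-\tau)\ge\min(\gamma_{k-1}-\tau)+v_f/B.$$

Next, assume inductively that $|V|\ge\eta_j>0$ on $\gamma_j$ for $j<k$. The right side of (4) is nonincreasing in $V$. For two nodes that have not yet made their $k$-th switch, (P1) thus gives

$$|V(x,t)-V(x',t)|\le K_k\,d(x,x'),\qquad K_k=\frac{c\operatorname{Var}(p)}{\nu}+2B\sum_{j<k}\frac1{C(\eta_j)}.\tag{B4}$$

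The first term bounds the time integral of the difference in forcing. The second accounts for the times during which the nodes are on different branches.

Fix $s_1<s_0$. Let $r$ be the minimum of $|V|$ on the compact part of $\gamma_k$ where $s\le s_1$, attained at node $x$. If $c\ge c_2$ and this is an up-switch in the strip, then $r$ is bounded below by assumption.

In every other case, there are constants $\beta,r_1>0$, with $r_1<v_f$, such that $r<r_1$ implies $\partial_t|V|\ge\beta$ just before the switch. Indeed, at $V=0$ the drift on the upper branch is $1+A\ge1$. On the lower branch it is $A-1$, which is negative and bounded away from zero in these cases.

Suppose that $r<r_1$ and $C(r)<\beta/K_k$. Choose $\kappa$ with $C(r)<\kappa<\min(\beta/K_k,\nu)$, and take $x'$ from (P2). Its switch also has $s\le s_1$, and

$$|V(x',\gamma_k(x'))|\le r-(\beta/\kappa-K_k)\,d(x,x')<r.$$

This contradicts minimality. Hence $r\ge\eta_k$ for some $\eta_k>0$ independent of $s_1$, which closes the induction. Estimate (B4), with all switches included, and $|V_t|\le B$ show that $V$ extends continuously to $s=s_0$.

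**Step 3: Extension.** We show that every point $Q_0$ with $s=s_0$ and $t>0$ is regular. By openness and compactness, this contradicts the maximality of $s_0$.

Let $V_0$ be the limiting value of $V$ at $Q_0$. Lemma 2 with $F=\pm B$ gives, for each $\eta>0$, a neighborhood $N$ on which $|v^\varepsilon-V_0|\le\eta$ for small $\varepsilon$. All cones below have speed less than $\nu$. A cone of small fixed depth, with its vertex close enough to $Q_0$, therefore lies in $N$ and has its base in the regular region.

If $|V_0|>v_f$, regularity follows from (B1) and Lemma 2. If $V_0=0$, Step 2 excludes nearby switches with $s<s_0$. The base then lies on a single branch, and Lemma 4 or its mirror image applies in case (i).

Now let $V_0=-r_0\in[-v_f,0)$. We choose the constants in the following order:

1. Take $m$ from Lemma 5.
2. Take $\kappa<C(r_0)$ close enough to $C(r_0)$ for case (ii) of Lemma 3.
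3. Take $\eta$ so small that Lemma 5 applies, $\kappa<C(r_0-\eta)$, and case (ii) holds for all $r<v_f$ with $|r-r_0|\le\eta$.

We claim that every point $Q\notin I_m$ near $Q_0$ is a lower point. Since $I_m$ is closed, the points slightly later than $Q$ are also outside $I_m$. By Lemma 5, $Q$ then lies in the interior of a closed backward cone $\mathcal K$ of speed $\kappa$ that does not meet $I_m$. Hence $u^\varepsilon<m$ near $\mathcal K$ for small $\varepsilon$, and the base of $\mathcal K$ consists of lower points.

Let $V_-$ be the lower-branch solution of (4) that starts from this base. As long as $V_->-v_f$ on the cone, (A2) and Lemma 4 show that the interior consists of lower points, with $V=V_-$. It remains to exclude a first point $Q_1\in\mathcal K$ at which $V_-=-v_f$.

The points directly below such a $Q_1$ are interior to $\mathcal K$. By Lemma 2 with $F=\pm B$, we have $v^\varepsilon\to-v_f$ along every sequence of points converging to $Q_1$. By (B3), also $u^\varepsilon\to-1/\sqrt3$ along such sequences. There are three cases.

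- **$A$ is bounded above by a constant less than $a_H$ near $Q_1$.** Then $u^\varepsilon-bv^\varepsilon+A$ is bounded above by a negative constant near $Q_1$. By Lemma 2, $\limsup v^\varepsilon<-v_f$ at slightly later points. There (B1) gives $u^\varepsilon>m$, a contradiction. This covers (H1), and also (H2) outside the strip.
- **(H2) holds and $0<s(Q_1)\le w$.** The drift at the fold is $A-a_H>0$ just before $Q_1$, so $V_-$ cannot reach the fold from above.
- **(H2) holds and $s(Q_1)=0$.** For small $N$, this requires $s_0\ge0$. By Lemma 1, $Q_1$ occurs at a free firing time $t_k$. By (H2), it is a limit of points $(x,t_k)$ with $\tau(x)>t_k$. These are up-switches and belong to $I_m$, so $Q_1\in I_m$, a contradiction.

The claim follows. Near $Q_0$, the closed set $I_m$ contains the forward cone of each of its points. It is therefore empty, the whole neighborhood, or the region on and above a Lipschitz graph. Points outside it are lower points. In its interior, $u^\varepsilon-h_+(v^\varepsilon)\to0$ by Lemma 5. Lemma 2 now gives uniform convergence of $v^\varepsilon$ near $Q_0$, so $Q_0$ is regular.

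The case $V_0\in(0,v_f]$ is the mirror image. Only the first of the three cases arises there, because the drift at the upper fold, $a_H+A$, is always positive. This proves (P3). ∎

## References

[1] R. FitzHugh, Biophys. J. **1**, 445 (1961).

[2] J. Nagumo, S. Arimoto and S. Yoshizawa, Proc. IRE **50**, 2061 (1962).

[3] J. B. Chang and J. E. Ferrell, Nature **500**, 603 (2013).

[4] W. M. Bement et al., Nat. Cell Biol. **17**, 1471 (2015).

[5] D. Cebrián-Lacasa, M. Leda, A. B. Goryachev and L. Gelens, *Wave-driven phase wave patterns in a ring of FitzHugh-Nagumo oscillators*, arXiv:2404.13363 (2024).

[6] J. J. Tyson and J. P. Keener, Physica D **32**, 327 (1988).

[7] A. T. Winfree, *The Geometry of Biological Time* (Springer, 1980).

[8] P. Sacré and A. Franci, *Singularly perturbed phase response curves*, arXiv:1506.02010 (2015).

[9] X. Chen, Trans. Amer. Math. Soc. **334**, 877 (1992).

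[10] P. Soravia and P. E. Souganidis, SIAM J. Math. Anal. **27**, 1341 (1996).

[11] X. Chen and C. Gao, J. Partial Differ. Equ. **19**, 48 (2006).

[12] P. Carter and A. Scheel, *Wave train selection by invasion fronts in the FitzHugh-Nagumo equation*, arXiv:1712.10296.

[13] M. Avery, P. Carter, B. de Rijk and A. Scheel, *Diffusive synchronization of phase waves in the FitzHugh-Nagumo system*, arXiv:2601.05377 (2026).

[14] G. Barles and P. E. Souganidis, Arch. Ration. Mech. Anal. **141**, 237 (1998).

[15] M. Alfaro and H. Matano, *On the validity of formal asymptotic expansions in Allen-Cahn equation and FitzHugh-Nagumo system with generic initial data*, arXiv:1111.3540 (2011).

[16] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).
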